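\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}^-}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Toric degenerations and Newton-Okounkov polytopes of regular Hessenberg varieties}
\author{Claude}
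\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every regular nilpotent Hessenberg variety in type A has a toric degeneration. For each indecomposable Hessenberg function we give an explicit valuation whose value semigroup is finitely generated in every Pl\"ucker embedding. Its Newton-Okounkov bodies are the slices of one rational polyhedral cone, and each of them lies over the dominant part of a permutohedron. All regular Hessenberg varieties with the given Hessenberg function degenerate to the same toric variety. The proof reduces the problem to semi-invariants of nilpotent matrices, which we study by restricting theta functions from an auxiliary cluster algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns Newton-Okounkov bodies and toric degenerations of Hessenberg varieties in Lie type A. By a \textbf{toric degeneration} of $Y$ we mean a flat projective family over $\A^1$ whose fibers away from $0$ are isomorphic to $Y$ and whose fiber at $0$ is a reduced, irreducible, possibly non-normal toric variety.

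The regular nilpotent Hessenberg varieties $\Hess(N,h)$ range from the Peterson variety to the full flag variety. The flag variety has the Gelfand-Zetlin degeneration. The others are singular and often non-normal, and in general they carry no action of the maximal torus. Abe, DeDieu, Galetto and Harada \cite{ADGH} proposed the study of their Newton-Okounkov bodies and computed such bodies for the Peterson surface. We treat all Hessenberg functions.

Our main results are the following. Here $h$ is indecomposable, $\lambda$ is a strictly dominant weight, and the notation is that of Section~\ref{sec:background}.
\begin{enumerate}
\item For an explicit lowest-term valuation, the value semigroup of $\Hess(N,h)$ in the Pl\"ucker embedding of weight $\lambda$ is finitely generated (Theorem~\ref{thm:main}).
\item The Newton-Okounkov body is a rational polytope, namely the slice at $\lambda$ of a polyhedral cone depending only on $h$. It projects onto the dominant part of the permutohedron of $\lambda$. For large multiples of $\lambda$, the lattice points in the fibers count the weight multiplicities of the sections on the regular semisimple Hessenberg variety (Theorems~\ref{thm:cone} and~\ref{thm:main}).
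\item The varieties $\Hess(X,h)$, for all regular matrices $X$, have toric degenerations with one and the same limit. Regular nilpotent Hessenberg varieties have toric degenerations for decomposable $h$ as well (Theorem~\ref{thm:degeneration}).
\end{enumerate}

We add a few comments on earlier work and on the proof. Firstly, Harada, Horiguchi, Masuda and Park \cite{HHMP} expressed the volumes of Hessenberg varieties through faces of the Gelfand-Zetlin polytope. Knutson, Sanchez and Sherman-Bennett \cite{KSS} degenerated general regular semisimple Hessenberg varieties to unions of Richardson varieties. Our limits are irreducible. They cannot always be normal, since Peterson varieties are not normal for $n\geq4$ \cite{Ko}.

Secondly, the final step follows \cite{ADGH}: we produce enough sections and then compare volumes. The sections come from Borel semi-invariants, by way of results of Brylinski and Broer \cite{Bry,Bro}. Their indexing by dominant weights was suggested by the relation between the regular centralizer and the affine Grassmannian \cite{Gi}. For Peterson varieties, the toric variety of the dominant part of the permutohedron already appears in \cite{AZ}.

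Thirdly, theta bases are a known source of Newton-Okounkov polytopes \cite{GHKK,RW}. We do not know whether the cluster algebra naturally attached to our semi-invariants has a theta basis. We therefore restrict theta functions from a larger cluster algebra, using the valuative independence theorem in the preprint of Cheung, Magee, Mandel and Muller \cite{CMMM}.

Finally, we do not obtain a closed formula for the facets for general $h$. Our valuation is that of the Schubert flag in \cite[\S5]{ADGH} for Peterson varieties, but it differs from it in general.

\section{Background on Hessenberg varieties and a choice of valuation}\label{sec:background}

In this section we fix notation and define the valuation. Let $G=\GL_n(\CC)$ with $n\geq3$, and let $\g$ be its Lie algebra. Write $B,B^-$ for the upper and lower triangular subgroups, $U,U^-$ for their unipotent radicals, and $\n$ for the strictly lower triangular matrices. Let $E_{kj}$ be the matrix units and put $N=\sum_jE_{j+1,j}$.

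A \textbf{Hessenberg function} is a nondecreasing map $h\colon[n]\to[n]$ with $h(j)\geq j$. Unless stated otherwise, $h$ is \textbf{indecomposable}, meaning that $h(j)>j$ for $j<n$. We put $h(0)=1$ and
\[
H=\{A\in\g\mid A_{kj}=0\text{ for }k>h(j)\},\qquad \Hess(X,h)=\{gB\mid g^{-1}Xg\in H\}.
\]
For regular $X$ these equations define a reduced irreducible scheme of dimension $d=\sum_j(h(j)-j)$ \cite{ADGH,AFZ}.

For $\lambda\in\ZZ^n$, the sections of the line bundle $L_\lambda$ on $G/B$ are the functions with $\phi(ga)=\lambda(a)\phi(g)$ for $a\in B$. If $\lambda$ is \textbf{strictly dominant}, that is, $\lambda_1>\dots>\lambda_n$, then $L_\lambda$ defines a Pl\"ucker embedding. We write $R(X,\lambda)$ for the homogeneous coordinate ring of $\Hess(X,h)$ in this embedding.

The set of \textbf{boxes} is
\[
P=\{(k,j)\mid j+2\leq k\leq h(j)\},
\]
where $k$ is the row and $j$ the column. Order the boxes totally by reading the rows from top to bottom, each from right to left. For $p=(k,j)$, write $p\prec q$ if $q\geq(k+1,j)$ in this reading order. A \textbf{chain} is a chain for the partial order $\prec$. Its weight is the product of variables $t_q$ over its boxes.

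Define $x(u,t)\in\n\cap H$ by
\begin{equation}\label{eq:x}
x_{kj}=u_j\cdots u_{k-1}\sum t_{q_{j+2}}\cdots t_{q_k}\qquad(j<k),
\end{equation}
summed over the chains with $q_a$ in row $a$. In particular $x_{j+1,j}=u_j$. The $t_q$ are a form of Lusztig's factorization parameters, and sums over chains of this kind appear in \cite{St}. Let
\[
\bar x_{kj}=u_j\cdots u_{k-1}\,t_{j+2,j}\cdots t_{kj}\qquad(j<k\leq h(j))
\]
be the term of the vertical chain. For $(k,j)\in P$, put $D_{kj}=\bar x_{kj}D_{k-1,j-1}$ if $(k,j-1)\in P$, and $D_{kj}=\bar x_{kj}$ otherwise.

\begin{lemma}\label{lem:coords}
\begin{enumerate}
\item The pair $(u,t)$ gives birational coordinates on $\n\cap H$, and
\[
\omega:=\prod\frac{du_j}{u_j}\prod\frac{dt_q}{t_q}=\pm\frac{\prod dx_{kj}}{\prod\bar x_{kj}},\qquad
\prod\bar x_{kj}=\prod_ju_j\prod_{h(j)\geq j+2}D_{h(j),j}.
\]
\item $D_{kj}$ is the minor of $x$ whose diagonal consists of the boxes met in its recursive definition. It is an irreducible polynomial on $\n\cap H$.
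\item Let $g(t)\in U^-$ have as its $(k,j)$ entry the total weight of the chains of $k-j$ boxes lying in rows $\geq j+2$. Then $g(t)^{-1}Ng(t)=x(1,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entry $x_{kj}$ involves only boxes weakly above and to the left of $(k,j)$, and $t_{kj}$ occurs only in its term $\bar x_{kj}$. So the change of variables is triangular. Grouping the $\bar x_{kj}$ along diagonals completes (1).

View chains as lattice paths which move down through boxes and leftward between rows. The upper left corner of the minor in (2) is the leftmost box of its row. In a non-intersecting family the first path must therefore descend vertically, and this forces each later path to do the same. The Lindstr\"om-Gessel-Viennot lemma gives the formula. The entries of the submatrix are distinct variables or zeros, and its three central diagonals contain no zeros. Such a matrix is fully indecomposable, so its determinant is irreducible.

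For (3), split a chain in rows $\geq j+2$ at the first row $j'+1$ that it misses. This gives $g_{kj}=\sum_{j'}g_{k+1,j'}x_{j'j}$, that is, $Ng=gx$.
\end{proof}

The centralizer of $N$ in $U^-$ consists of the matrices $\mathbf z=1+z_1N+\dots+z_{n-1}N^{n-1}$. Hence $(t,z)\mapsto\mathbf z\,g(t)B$ is a birational parametrization of $\Hess(N,h)$, and a section $\phi$ gives a polynomial $\phi(\mathbf z\,g(t))$.

\begin{definition}
Order the monomials $t^bz^c$ first by $\sum b_q$, then lexicographically by $b$ starting from the last box, and then lexicographically by $(c_{n-1},\dots,c_1)$. Let $\nu(\phi)=(b,c)\in\ZZ^d$ be the exponent of the lowest term. The \textbf{value semigroup} is
\[
\Gamma_\lambda=\{(m,\nu(\phi))\mid0\neq\phi\in R(N,\lambda)_m\}.
\]
The \textbf{Newton-Okounkov body} $\Delta_\lambda$ is the closed convex hull of the points $\nu(\phi)/m$ with $m>0$.
\end{definition}

Since $L_\lambda$ is very ample, $\Gamma_\lambda$ generates $\ZZ^{d+1}$. By \cite{KK}, $\Delta_\lambda$ is compact and its Euclidean volume is
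\begin{equation}\label{eq:vol}
\Vol\Delta_\lambda=\lim_{m\to\infty}m^{-d}\dim R(N,\lambda)_m>0.
\end{equation}

\section{Semi-invariants of nilpotent Hessenberg matrices}\label{sec:semi}

Here we introduce the functions from which our sections will be built. Consider the scheme
\[
Z=\{(X,g)\in\n\times G\mid g^{-1}Xg\in H\}.
\]
For $w\in\mathfrak S_n$, let $Z_w$ be the part where $g\in B^-wB$. An \textbf{$h$-inversion} of $w$ is a pair $j<k\leq h(j)$ with $w(j)>w(k)$.

\begin{lemma}\label{lem:Z}
The scheme $Z$ is a reduced irreducible complete intersection. Each $Z_w$ is irreducible, and its codimension is the number of $h$-inversions of $w$.
\end{lemma}

\begin{proof}
The stratum $Z_w$ is a vector bundle over $B^-wB$ with fiber $\n\cap wHw^{-1}$. If $w$ has $a$ $h$-inversions, the base has dimension $n^2-\ell(w)$ and the fiber has dimension $\ell(w)+d-a$. Every descent is an $h$-inversion. So only the smooth open stratum $Z_e$ attains the expected dimension $n^2+d$, and the claims follow.
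\end{proof}

Let $\Lambda$ be the lattice of pairs $(\lambda,\mu)\in\ZZ^n\times\ZZ^n$ with equal coordinate sums. Let $M_{\lambda,\mu}$ be the space of regular functions $F$ on $Z$ satisfying
\begin{equation}\label{eq:semi}
F(aXa^{-1},aga')=\mu(a)\lambda(a')F(X,g)\qquad(a\in B^-,\ a'\in B).
\end{equation}
For dominant $\mu$, let $V_\mu$ be the irreducible $G$-module of highest weight $\mu$. Let $\pi_+,\pi_-\colon V_\mu\to\CC$ be its highest and lowest weight coordinates.

We use the following form of Broer's vanishing and generation theorems for line bundles on $T^*(G/B)$ \cite{Bro}, together with \cite{Bry}. Let $\mu$ be dominant and let $W$ be a finite-dimensional $G$-module. Then the $B^-$-module $\CC[\n]\otimes W\otimes\CC_\mu$ has no higher cohomology. Its space of invariants has dimension $\dim W_{-\mu}$, and it is the image of $(\CC[\g]\otimes W\otimes V_\mu)^G$ under restriction and $\pi_+$.

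\begin{proposition}\label{prop:lift}
Let $\lambda$ be a sufficiently large multiple of a fixed strictly dominant weight, and let $S$ be a regular diagonal matrix.
\begin{enumerate}
\item For regular $X$, the map $H^0(G/B,L_\lambda)\to H^0(\Hess(X,h),L_\lambda)$ is surjective. Its kernels form a vector bundle over the set of regular $X$.
\item For dominant $\mu$, each $F\in M_{\lambda,\mu}$ is the restriction of $\pi_+\circ\Phi$ for a regular map $\Phi\colon\g\times G\to V_\mu$ with $\Phi(aXa^{-1},aga')=\lambda(a')\,a\Phi(X,g)$ for $a\in G$ and $a'\in B$.
\item The weight multiplicities of $H^0(\Hess(S,h),L_\lambda)^*$ are $\mathfrak S_n$-invariant. The multiplicity of a dominant weight $\mu$ is $\dim M_{\lambda,\mu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The smooth variety $\X=G\times_BH\subseteq\g\times G/B$ is projective over $\g$. By Serre's theorem, $L_\lambda$ has no higher cohomology on $\X$, and $W_0=H^0(G/B,L_\lambda)$ generates the graded $\CC[\g]$-module $H^0(\X,L_\lambda)$. Extend this surjection to a finite equivariant free resolution $\CC[\g]\otimes W_\bullet$.

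Let $\mathfrak a\subset\g$ be either $\n$ or a single regular matrix. Its preimage $\X_{\mathfrak a}$ has the expected dimension, so the equations of $\mathfrak a$ form a regular sequence on $\X$. Hence $\CC[\mathfrak a]\otimes W_\bullet$ computes $R\Gamma(\X_{\mathfrak a},L_\lambda)$. This complex lies in nonpositive degrees, so it is a resolution of $H^0(\X_{\mathfrak a},L_\lambda)$. Taking $\mathfrak a$ to be a point gives (1). It also shows that $H^0(\Hess(S,h),L_\lambda)$ has the character of $\sum_j(-1)^jW_j$.

Now take $\mathfrak a=\n$, tensor with $\CC_\mu$, and take $B^-$-invariants. All terms of the finite resolution are acyclic, so we obtain a resolution of $M_{\lambda,\mu}$. The facts recalled above give (2) and (3).
\end{proof}

\section{Semi-invariants as Laurent polynomials}\label{sec:laurent}

The aim of this section is to describe $M_{\lambda,\mu}$ in the coordinates $t$. A Laurent polynomial $f(t)$ determines a unique rational function $F_f$ on $Z$ satisfying \eqref{eq:semi} and $F_f(x(1,t),1)=f(t)$. We identify $M_{\lambda,\mu}$ with the space of those $f$ for which $F_f$ is regular.

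A \textbf{gap} is a pair $p<p'$ of consecutive boxes with $p\not\prec p'$. It is \textbf{inner} if the two boxes share a row. Otherwise $p$ is the leftmost box of some row $i+1$ and $p'=(i+2,i)$, and we call it the \textbf{outer gap at $i$}. This gap exists exactly when $h(i-1)>i$ and $h(i)>i+1$.

A \textbf{neighbor} of a gap is another box which is comparable under $\prec$ with exactly one of $p,p'$. To each gap we attach the substitution
\begin{equation}\label{eq:subst}
t_p=\ep^{-1},\qquad t_{p'}=\sigma-\ep^{-1},\qquad t_q=\ep t'_q\ \text{ for neighbors }q,\qquad t_q=t'_q\ \text{ otherwise}.
\end{equation}
It is birational, and $\prod dt_q/t_q$ has neither a zero nor a pole along $\ep=0$. The \textbf{pole order of $f$ at the gap} is its pole order along $\ep=0$. For $t^b$ it equals
\[
\deg b=b_p+b_{p'}-\sum_{q\text{ neighbor}}b_q.
\]
Since $1+t_{p'}/t_p=\ep\sigma$, expansion in $\ep$ and $\sigma$ gives the following criterion.
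\begin{equation}\label{eq:div}
\parbox{0.82\textwidth}{The pole order of $f$ is at most $l$ if and only if, for every $r>0$, the sum of the terms of $f$ with $\deg b=l+r$ is divisible by $(1+t_{p'}/t_p)^r$.}
\end{equation}

\begin{definition}
A Laurent polynomial is \textbf{$\lambda$-admissible} if it has no pole at any inner gap and has pole order at most $\lambda_i-\lambda_{i+1}$ at the outer gap at $i$, whenever that gap exists.
\end{definition}

The main result of the section is the following.

\begin{proposition}\label{prop:laurent}
There is a rational polyhedral cone $\Pi\subset\R^P\times\Lambda_\R$, with bounded slices $\Pi_{\lambda,\mu}\subset\R^P$, such that for dominant $\mu$
\[
M_{\lambda,\mu}=\{f\mid f\text{ is $\lambda$-admissible and }\Newt(f)\subseteq\Pi_{\lambda,\mu}\}.
\]
\end{proposition}

As $Z$ is Cohen-Macaulay, regularity can be tested at generic points of divisors. Call a prime divisor of $Z$ \textbf{toric} if $Z$ is generically smooth along it and the order of $F_f$ there is always the least order of the $F_{t^b}$, where $t^b$ runs over the terms of $f$. A toric divisor imposes one linear inequality in $(b,\lambda,\mu)$ on each exponent of $f$. We use the standard fact that a divisorial valuation on a torus is monomial if the invariant volume form has a pole along it.

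\begin{lemma}\label{lem:open}
The function $F_f$ is regular on $Z_e$ if and only if $f$ has no pole at any inner gap and $F_f$ is regular along the divisors $u_j=0$ and $D_{h(j),j}=0$. These divisors are toric.
\end{lemma}

\begin{proof}
Regularity on $Z_e$ means that $F_f(\cdot,1)$ is a polynomial on $\n\cap H$. By Lemma~\ref{lem:coords}, its only possible poles are along $u_j=0$ and $D_{kj}=0$. The form $\omega$ has a pole along $u_j=0$ and along $D_{h(j),j}=0$, so these divisors are toric.

Each remaining $D_{kj}$ corresponds to the inner gap $p=(k+1,j+1)$, $p'=(k+1,j)$. Its neighbors are $(k,j)$ and, if it is a box, $(k+2,j+1)$. A chain through $p$ or $p'$ either contains a neighbor or remains a chain when $p$ and $p'$ are exchanged. Since $t_p+t_{p'}=\sigma$, all the entries \eqref{eq:x} are regular along $\ep=0$.

Along $\ep=0$ the monomial $\bar x_{kj}$ has a simple zero, $\bar x_{k+1,j+1}$ has a simple pole, and the other $\bar x$ are units. By Lemma~\ref{lem:coords}(1), the Jacobian of $(u,\ep,\sigma,t')\mapsto x$ is a unit there. This birational map therefore identifies the generic point of $\ep=0$ with that of $D_{kj}=0$.
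\end{proof}

The divisors outside $Z_e$ are the closures of the $Z_w$ for which $w$ has one $h$-inversion. For the rest of the section fix such a $w$, and let $i$ be its unique descent. If $h(i-1)>i$, then $w(i-1)<w(i+1)$, so $w$ fixes every $j<i$. Similarly, if $h(i)>i+1$, then $w$ fixes every $j>i+1$.

\begin{lemma}\label{lem:outer}
Suppose $h(i-1)>i$ and $h(i)>i+1$, so that $w=s_i$. Then $F_f$ is regular along $Z_w$ if and only if $f$ has pole order at most $\lambda_i-\lambda_{i+1}$ at the outer gap at $i$.
\end{lemma}

\begin{proof}
By equivariance we may work in the vector bundle with fibers $\n\cap gHg^{-1}$ over the projective line of points $gB$, $g=1+TE_{i+1,i}$. The point $s_iB$ is $T=\infty$. Using the diagonal torus, we may also assume that the subdiagonal entries of $X$ are $1$. For finite $T$ write $X=gxg^{-1}$ with $x=x(1,t)$. Then $X$ agrees with $x$ except for the entries
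\[
X_{i+1,j}=x_{i+1,j}+Tx_{ij}\quad(j<i),\qquad X_{ki}=x_{ki}-Tx_{k,i+1}\quad(k>i+1).
\]
The function $F_f$ is regular along $Z_w$ exactly when $T^{-(\lambda_i-\lambda_{i+1})}f$ is regular along $T=\infty$.

Write $p=(i+1,j_0)$. The neighbors of the gap are the boxes $(i,j)$ with $h(j)=i$, together with $(i+2,j_0)$ and $(i+3,i+1)$ when these are boxes. Make the substitution \eqref{eq:subst} and put $T=\eta-\ep^{-1}$. Each term of an entry of $X$ has at most one of the factors $t_p,t_{p'},T$. Such a term either contains a neighbor or pairs with another term to give a factor $t_p+T=\eta$ or $t_{p'}-T=\sigma-\eta$. So $X$ is regular along $\ep=0$.

Near $T=\infty$, take as coordinates $1/T$ and the nonconstant entries of $X$ in the positions allowed by $s_iHs_i$. Their volume form is
\[
\pm T^{e-2}\,dT\prod dx_{kj},\qquad e=h(i+1)-h(i)+\#\{j\mid h(j)=i\}.
\]
From the list of neighbors, $\prod\bar x_{kj}$ has pole order
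\[
(h(i)-i-1)-(h(i+1)-i-2)+1-\#\{j\mid h(j)=i\}=2-e.
\]
Hence the Jacobian of $(\eta,\ep,\sigma,t')\mapsto(1/T,X)$ is a unit along $\ep=0$. This birational map identifies the generic points of $\ep=0$ and $T=\infty$.
\end{proof}

For the other cases, write a point of $Z_e$ as $(X,g_-g_+)$ with $g_-\in B^-$ and $g_+\in U$. Put $A=g^{-1}Xg$ and $x=g_+Ag_+^{-1}\in\n\cap H$. Then
\begin{equation}\label{eq:gauss}
F_f(X,g)=\mu(g_-)F_f(x,1),
\end{equation}
and $\mu(g_-)$ is regular on $G$ when $\mu$ is dominant. Let $\dagger$ denote transposition in the antidiagonal. The symmetry $(X,g)\mapsto(X^\dagger,(g^\dagger)^{-1})$ replaces $H$ by $H^\dagger$ and exchanges the roles of the conditions $h(i-1)=i$ and $h(i)=i+1$.

\begin{lemma}\label{lem:near}
If $h(i-1)=i$, the coordinates $x_{kj}$ with $k\leq i$ are generically regular along $Z_w$, with algebraically independent restrictions. If $h(i)=i+1$, the same holds for those with $j\geq i+1$. If both equalities hold and $\mu$ is dominant, then every $F_f$ which is regular on $Z_e$ is regular along $Z_w$.
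\end{lemma}

\begin{proof}
Suppose $h(i-1)=i$. Let $A'$ be the upper left $i\times(i-1)$ block of $A$. Let $v_1,\dots,v_i$ be the rows of the upper left $i\times i$ block of $g_+$, and let $\bar v_j$ be $v_j$ without its last entry. The equation $g_+A=xg_+$ gives
\[
v_kA'=\sum_{j<k}x_{kj}\bar v_j\qquad(1\leq k\leq i).
\]
For each $k$ in turn, this is a square linear system in the $x_{kj}$ and the last $i-k$ entries of $v_k$. Since $w$ increases on $[i]$, at a general point $(X,w)\in Z_w$ the block $A'$ is a general strictly lower triangular block of Hessenberg shape. There the systems are invertible and give $x_{kj}=A_{kj}$. This proves the first claim, and the second follows by symmetry.

If both equalities hold, the only remaining coordinate is $x_{i+1,i}=A_{i+1,i}$. The last claim now follows from \eqref{eq:gauss}.
\end{proof}

\begin{lemma}\label{lem:mixed}
If exactly one of the equalities $h(i-1)=i$ and $h(i)=i+1$ holds, then the closure of $Z_w$ is a toric divisor.
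\end{lemma}

\begin{proof}
Suppose first that $h(i-1)=i$, so $w$ fixes every $j>i+1$. Consider the equations $A_{kj}=0$, $k>h(j)$, at a general point $(X,w)$. Varying $X$ changes those with $k\neq i+1$ arbitrarily while fixing the others. For $j<i$, varying $g$ in the direction $wE_{i+1,j+1}$ subtracts row $j+1$ of $A$ from row $i+1$. On the equations with $k=i+1$, these variations form a triangular system with nonzero diagonal entries $-A_{j+1,j}$. So $Z$ is smooth at this point.

Call $x_{kj}$ \emph{near} if $k\leq i$ and \emph{far} if $k\geq i+2$. The only other coordinate is $u_i$. By equivariance we may restrict to $g\in\GL_{i+1}\times\{1\}$. This slice is $Z'\times\A$, where $Z'$ is the analogue of $Z$ in size $i+1$ and the affine space $\A$ records the far entries of $A$. Our divisor is $Z'_w\times\A$.

Put $\tau=(g_+^{-1})_{i,i+1}\in\CC(Z')$. The far entries of $x$ are obtained from those of $A$ by adding $\tau$ times column $i$ to column $i+1$. This action of the additive group translates
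\[
r=\bar x_{i+2,i+1}/\bar x_{i+2,i}=1/(u_it_{i+2,i})
\]
by $\tau$. Moreover $u_i=A_{i+1,i}$ and $\tau u_i=-A_{i+1,i+1}$. Both vanish on $Z'_w$, where the last row of the block of $A$ of size $i+1$ is zero. Hence
\begin{equation}\label{eq:vanish}
ru_i\text{ vanishes along }Z_w.
\end{equation}

The field generated by the far entries is $K_0(r)$, where $K_0$ is the invariant field. By Lemma~\ref{lem:coords}, the far $\bar x$ are birational coordinates for this field, with $\prod d\bar x/\bar x=\pm\prod dx/\prod\bar x$. The numerator is invariant. So is each far minor $D_{h(j),j}$: if it uses column $i+1$ but not column $i$, then column $i$ vanishes in its rows. The only non-invariant factor of the denominator is $u_{i+1}$, which has degree one in $r$. The form thus has a pole at $r=\infty$, and that valuation is monomial.

It follows that the group of monomials in the far $\bar x$ has a basis $r,\chi_1,\dots,\chi_a$ in which the $\chi$'s are units at $r=\infty$, with algebraically independent values. Whether or not $\tau$ has a pole along $Z'_w$, the $\chi$'s are therefore units along $Z'_w\times\A$, and their residues are algebraically independent over $\CC(Z'_w)$.

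Each monomial in $t$ is uniquely the product of a monomial in the near $t$'s with some $(ru_i)^er^{e'}\chi^\beta$. Here $\beta$ determines $e'$, because the $t$'s are invariant under conjugation by diagonal matrices and $r$ is not. Consider the terms of $f$ of least order. Terms with different $\beta$ cannot cancel. Terms with equal $\beta$ have equal $e$ by \eqref{eq:vanish}, and they cannot cancel by Lemma~\ref{lem:near}. So the divisor is toric.

If instead $h(i)=i+1$, smoothness follows by symmetry. The near entries are now those with $j\geq i+1$, and the far entries are those with $j\leq i-1$. The action adds $\tau$ times row $i+1$ to row $i$, and $\tau u_i=-A_{ii}$. It translates $r=\bar x_{i,j_0}/\bar x_{i+1,j_0}=1/(u_it_{i+1,j_0})$, where $(i+1,j_0)$ is the leftmost box of its row. A far minor $D_{h(j),j}$ which uses row $i$ but not row $i+1$ has $h(j)=i$, so it is invariant. The only non-invariant factor is $u_{i-1}$, and the rest of the argument is unchanged.
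\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laurent}]
Lemmas~\ref{lem:open}--\ref{lem:mixed} account for all divisors along which $F_f$ can fail to be regular. Define $\Pi$ by the inequalities of the toric divisors among them, together with $b\geq0$ and $\sum b_q\leq\operatorname{ht}(\lambda-\mu)$, where $\operatorname{ht}$ is the height in the root lattice. By \eqref{eq:x}, these last inequalities hold whenever $F_f(\cdot,1)$ is a polynomial, and they bound the slices.
\end{proof}

\section{Restrictions of theta functions}\label{sec:theta}

We now enlarge $P$ to a rectangle, whose cluster algebra has a theta basis, and then set the new variables equal to zero.

Let $\hat P=\{3,\dots,n\}\times[n]$, with the two orders defined as before, and number its boxes $1,\dots,K$ in reading order. Then $p\prec q$ means $q\geq p+n$, and each pair $(s,s+1)$ is a gap of $\hat P$. Write $\deg_s$ for its degree function and put $y_s=t_{s+1}/t_s$. On the lattice $L=\ZZ^K\oplus\ZZ^{K-1}$ define the linear forms
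\[
\delta_s(b,l)=l_s-\deg_sb.
\]
The component $l$ is the exponent of auxiliary variables. It is constant in every expression below, and we suppress these variables.

The $\delta_s$ are part of a basis of $L^*$, and the exponents of the $y_s$ are linearly independent. The matrix $(\delta_s(y_{s'}))$ is skew-symmetric. Above the diagonal its entries are $1$ when $s'-s\in\{1,n-1\}$, they are $-1$ when $s'-s=n$, and they are $0$ otherwise. These data therefore form a seed of full rank. By \eqref{eq:div} and \cite[\S1]{BFZ}, its upper cluster algebra is $\bigoplus_l\mathcal U_l$, where $\mathcal U_l$ consists of the Laurent polynomials with pole order at most $l_s$ at each gap $(s,s+1)$.

We recall what we need from \cite[\S\S1, 3]{GHKK}. Put $\delta_\xi=\sum\xi_s\delta_s$ for $\xi\geq0$. By a \textbf{positive diagram} we mean a consistent scattering diagram in $L_\R$ whose walls are rational cones in hyperplanes $\delta_\xi^\perp$, with functions $(1+y^\xi)^a$, $a\in\ZZ_{>0}$. The cluster scattering diagram $\D$ of the seed is one.

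Fix a point $Q_+$ at which all $\delta_s$ are positive and which lies on no rational hyperplane. The theta function of $\gamma\in L$ is the sum of the final monomials of the broken lines with initial exponent $\gamma$ and endpoint $Q_+$. It is $t^\gamma$ times a power series in $y$ with constant term $1$. Call a series \textbf{universally positive} if wall-crossing from $Q_+$ to any general point gives a series with nonnegative coefficients. Theta functions are universally positive. Conversely, a universally positive series is a possibly infinite nonnegative combination of theta functions; see \cite[proof of Proposition~6.4]{GHKK} and \cite{Ma}.

Write $\vartheta_\gamma$ for the theta functions of $\D$.

\begin{theorem}[\cite{GHKK,CMMM}]\label{thm:theta}
The $\vartheta_{(b,l)}$, $b\in\ZZ^K$, are Laurent polynomials and form a basis of $\mathcal U_l$. The Newton polytope of a finite linear combination of them is the convex hull of the Newton polytopes of those that occur.
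\end{theorem}

\begin{proof}
Arranging the vertices in rows of length $n$ exhibits the quiver as a full subquiver of the triangle product of an acyclic quiver of type $\tilde A_{n-1}$ with an equioriented path. Such products have maximal green sequences \cite{GK}, and so do their full subquivers \cite{Mu}. For a seed of full rank this implies the first claim \cite[Theorem~0.3 and Proposition~0.14]{GHKK}. The second claim is \cite[Theorem~1.1(1)]{CMMM}, which states that every monomial valuation of such a combination is the minimum of its values on the theta functions that occur.
\end{proof}

\begin{lemma}\label{lem:scale}
Fix a positive diagram. Suppose that $\gamma_m/m\to\gamma$ along a sequence of integers $m\to\infty$, where $\gamma_m,\gamma\in L$. Then every exponent of the theta function of $\gamma$ is a limit of points $\gamma'_m/m$, where $\gamma'_m$ is an exponent of the theta function of $\gamma_m$.
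\end{lemma}

\begin{proof}
Choose a broken line producing the exponent. At each bend it selects a term $y^{j\xi}$ from each of finitely many polynomials $(1+y^\xi)^a$. Here $a$ is a fixed multiple of $|\delta_\xi|$, evaluated at the current exponent. Starting from $\gamma_m$, select instead $y^{j_m\xi}$ with $j_m=\min(mj,a_m)$, where $a_m$ is the new value of $a$. By induction on the bends, $a_m/m\to a$ and $j_m/m\to j$.

Trace the resulting path backward from $Q_+$. It converges to the original path, so for large $m$ it bends in the interiors of the same walls. It avoids all rational subspaces of codimension two, by the choice of $Q_+$. It is thus a broken line, and by positivity its contribution is not cancelled.
\end{proof}

Call a function on $L$ \textbf{piecewise linear} if it is linear on each part of a finite partition into relatively open rational polyhedral cones. Continuity is not required. The proof of the next lemma adapts Thurston's argument for integral norms \cite{Th}.

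\begin{lemma}\label{lem:PL}
For integral linear forms $\ell_1,\dots,\ell_r$, the lexicographic minimum of $(\ell_1,\dots,\ell_r)$ on $\Newt(\vartheta_\gamma)$ is a piecewise linear function of $\gamma$.
\end{lemma}

\begin{proof}
Since $\vartheta_{\gamma+\gamma'}$ occurs in $\vartheta_\gamma\vartheta_{\gamma'}$, Theorem~\ref{thm:theta} gives
\[
\Newt(\vartheta_{\gamma+\gamma'})\subseteq\Newt(\vartheta_\gamma)+\Newt(\vartheta_{\gamma'}).
\]
So these polytopes grow at most linearly in $\gamma$. Together with Lemma~\ref{lem:scale}, the inclusion also gives $\Newt(\vartheta_{m\gamma})=m\Newt(\vartheta_\gamma)$.

By induction on $r$, restrict to a cone on which the first $r-1$ components of the minimum are linear. The last component $\varphi$ is then superadditive, homogeneous, integer-valued and linearly bounded. After subdividing the cone and adding a linear form, we may assume that $\varphi$ is a nonnegative function on $\ZZ_{>0}^a$.

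Fix $\gamma$ in this orthant. For $e\in\ZZ^a$, the integers $\varphi(m\gamma+e)-m\varphi(\gamma)$ are nondecreasing in $m$ and bounded above, by superadditivity. Their limit is a superadditive homogeneous integer-valued function of $e$. It dominates $\varphi$ and takes the values $\pm\varphi(\gamma)$ at $\pm\gamma$. Repeating this construction at each basis vector yields an integral linear form which dominates $\varphi$ and agrees with it at $\gamma$.

Every integral form dominating $\varphi$ has nonnegative coefficients. One which agrees with $\varphi$ somewhere in the open orthant is coefficientwise minimal among them. By Dickson's lemma there are finitely many minimal forms, and $\varphi$ is their minimum.
\end{proof}

Define $l(\lambda)$ by $l_s=\lambda_i-\lambda_{i+1}$ if $s$ is the last box of row $i+1$ of $\hat P$, and $l_s=0$ for all other $s$.

\begin{definition}
Suppose that $\vartheta_{(b,l(\lambda))}$ is a polynomial in $t$. If setting $t_q=0$ for all $q\notin P$ leaves a nonzero polynomial, we call the result a \textbf{restricted theta function of weight $\lambda$}.
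\end{definition}

\begin{lemma}\label{lem:span}
Let $\lambda$ be as in Proposition~\ref{prop:lift} and let $\mu$ be dominant. Every $f\in M_{\lambda,\mu}$ is a linear combination of restricted theta functions of weight $\lambda$ whose Newton polytopes lie in $\Newt(f)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lift}(2) and Lemma~\ref{lem:coords}(3), we have $f=\phi(g(t))$ for some $\phi\in H^0(G/B,L_\lambda)$. Define $\hat g(t)$ in the same way as $g(t)$, using chains in $\hat P$. Then $\hat f=\phi(\hat g(t))$ is a polynomial which restricts to $f$.

The pairing of chains in the proof of Lemma~\ref{lem:open} shows that column $j$ of $\hat g$ is regular at every gap except the one, $(p,p')$, between rows $j+1$ and $j+2$. There it has at most a simple pole. The boxes $q\succ p'$ are exactly those in rows $\geq j+3$, so subtracting $t_{p'}$ times column $j+1$ removes this pole. A minor on the first $i$ columns thus has at most a simple pole at the gap between rows $i+1$ and $i+2$, and no other pole.

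Now $\phi$ is a polynomial in such minors, of degree $\lambda_i-\lambda_{i+1}$ in those of size $i$. Hence $\hat f\in\mathcal U_{l(\lambda)}$. Expand $\hat f$ by Theorem~\ref{thm:theta} and restrict. Restriction replaces each Newton polytope by its face in $\R^P$, and the claim follows.
\end{proof}

To control limits of restricted theta functions, we localize $\D$. Let $v(b)=\sum_{q\notin P}v_qb_q$, where the $v_q>0$ are linearly independent over $\QQ$. Choose $Q_0\in L_\R$ with $\delta_s(Q_0)=-v(y_s)$ for all $s$. The tangent cones at $Q_0$ of the walls through $Q_0$ form a positive diagram $\D'$. To any fixed order in $y$, it is a translate of $\D$ near $Q_0$. Denote its theta functions by $\vartheta'_\gamma$.

The monomials $y^\xi$ on the walls of $\D'$ satisfy $v(y^\xi)=0$. They are therefore products of ratios $t_{p'}/t_p$ for consecutive boxes $p<p'$ of $P$. In particular, for $b\in\ZZ^P$ the series $\vartheta'_{(b,l)}$ involves only the variables of $P$, and its lowest term is $t^b$.

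\begin{proposition}\label{prop:local}
\begin{enumerate}
\item Every restricted theta function is universally positive for $\D'$.
\item A Laurent polynomial in the variables of $P$, taken with $l=l(\lambda)$, is $\lambda$-admissible if it is universally positive for $\D'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work to an arbitrary fixed order in $y$, with $\ep>0$ small. The segment from $Q_+$ to $Q_0+\ep Q_+$ crosses only walls with $v(y^\xi)>0$. The segment from $-Q_+$ to $Q_0-\ep Q_+$ crosses only walls with $v(y^\xi)<0$.

Let $\vartheta_\gamma$ be a polynomial. Its restriction is its part of $v$-degree zero, and wall-crossing to $Q_0+\ep Q_+$ does not change this part. Further wall-crossing to $Q_0+\ep Q$ preserves $v$-degrees and agrees with wall-crossing from $Q_+$ to $Q$ in $\D'$. As $\vartheta_\gamma$ is universally positive for $\D$, we obtain (1).

For (2), fix a gap $(p,p')$ of $P$. Let $\xi$ be the indicator vector of $I=\{p,\dots,p'-1\}$, so that $y^\xi=t_{p'}/t_p$. We first find the wall function of $\D'$ on $\delta_\xi^\perp$. For this we may set $y_s=0$ for $s\notin I$. Then $\D'$ reduces to that hyperplane, which by consistency carries a single function $\psi$.

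Since $p'-p<n$, the diagram $\D$ reduces to that of the equioriented path on $I$. In it one can go from $-Q_+$ to $Q_+$ crossing only the initial walls $\delta_p^\perp,\dots,\delta_{p'-1}^\perp$, in this order. With $l=0$, these crossings give
\[
t_p\mapsto t_p+t_{p+1}\mapsto\dots\mapsto t_p+t_{p+1}+\dots+t_{p'}.
\]
Now follow instead the path through $Q_0-\ep Q_+$ and $Q_0+\ep Q_+$. At $Q_0-\ep Q_+$ we have $t_p$ plus terms of negative $v$-degree. The remaining crossings preserve the part of least $v$-degree, and the final result has no terms of negative degree. So there are no such terms. Comparing the parts of degree zero gives $t_p\psi=t_p+t_{p'}$, that is, $\psi=1+y^\xi$.

No wall of $\D'$ meets the chamber on which the forms attached to all consecutive pairs of $P$ are positive. Let $f$ be as in (2), and let $f_r$ be its part with $\delta_\xi=-r<0$. Crossing the facet $\delta_\xi=0$ of the chamber turns $f_r$ into $(1+y^\xi)^{-r}f_r$. This series has nonnegative coefficients, so it is bounded termwise by $f_r$ and is a Laurent polynomial.

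For $b\in\ZZ^P$ we have $\delta_\xi(b,l)=\sum_{s\in I}l_s-\deg b$. The sum is $0$ at an inner gap and $\lambda_i-\lambda_{i+1}$ at the outer gap at $i$. Criterion \eqref{eq:div} completes the proof.
\end{proof}

\section{Newton-Okounkov bodies of regular Hessenberg varieties}\label{sec:main}

We can now prove the results announced in the introduction. For a nonzero Laurent polynomial $f(t)$, write $\nu(f)\in\ZZ^P$ for its lowest exponent. Let
\[
\Sigma=\{(\nu(f),\lambda,\mu)\mid\lambda\text{ strictly dominant},\ \mu\text{ dominant},\ 0\neq f\in M_{\lambda,\mu}\}.
\]
This is a semigroup, so the closure $C$ of $\QQ_{>0}\Sigma$ is a convex cone.

\begin{theorem}\label{thm:cone}
The cone $C$ is rational polyhedral, and $\Sigma$ consists of all its lattice points with $\lambda$ strictly dominant. In particular, for such $\lambda$ and dominant $\mu$, the slice $C_{\lambda,\mu}$ has exactly $\dim M_{\lambda,\mu}$ lattice points.
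\end{theorem}

\begin{proof}
By Propositions~\ref{prop:local} and~\ref{prop:laurent}, a restricted theta function of weight $\lambda$ lies in $M_{\lambda,\mu}$ exactly when its Newton polytope lies in $\Pi_{\lambda,\mu}$. Let $\Sigma'\subseteq\Sigma$ be the set of points arising from such functions. Applying Lemma~\ref{lem:span} to a power of $f$ shows that every point of $\Sigma$ has a positive multiple in $\Sigma'$. So $C$ is the closure of $\QQ_{>0}\Sigma'$.

By Lemma~\ref{lem:PL}, the condition that $\vartheta_\gamma$ be a polynomial is piecewise linear in $\gamma$. Apply the lemma again with $\ell_1=\sum_{q\notin P}b_q$. It shows that the conditions that the restriction be nonzero and supported in $\Pi_{\lambda,\mu}$ are piecewise linear, and so is the lowest exponent of the restriction. Hence $\Sigma'$ is the image, under rational linear maps, of the lattice points of finitely many relatively open rational cones. Thus $C$ is a convex finite union of rational polyhedral cones, and so it is rational polyhedral.

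Let $(b,\lambda,\mu)$ be a lattice point of $C$ with $\lambda$ strictly dominant. Write it as a limit of points $(b_m,\lambda^{(m)},\mu^{(m)})/m$, where $m\to\infty$ and the numerators come from restricted theta functions $f_m$. By Proposition~\ref{prop:local}(1), $f_m$ is a nonnegative combination of theta functions of $\D'$. The one with lowest exponent $b_m$ must occur, so its exponents all lie in $\Pi_{\lambda^{(m)},\mu^{(m)}}$.

By Lemma~\ref{lem:scale}, the exponents of $f=\vartheta'_{(b,l(\lambda))}$ lie in the bounded set $\Pi_{\lambda,\mu}$. So $f$ is a Laurent polynomial, and it is $\lambda$-admissible by Proposition~\ref{prop:local}(2). Therefore $f\in M_{\lambda,\mu}$ and $\nu(f)=b$.
\end{proof}

Define $c(\mu)\in\R^{n-1}$ by $c_{n-j}(\mu)=j(\mu_j-\mu_{j+1})$.

\begin{theorem}\label{thm:main}
Let $h$ be indecomposable and let $\lambda$ be strictly dominant. The value semigroup $\Gamma_\lambda$ of $\Hess(N,h)$ is finitely generated, and its Newton-Okounkov body is the rational polytope
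\[
\Delta_\lambda=\{(b,c(\mu))\mid(b,\lambda,\mu)\in C\}.
\]
The real weights $\mu$ occurring here are exactly the dominant points of the convex hull of $\mathfrak S_n\lambda$.
\end{theorem}

\begin{proof}
Let $\Delta'$ denote the right-hand side. We first turn semi-invariants into sections. Let $m$ be large, let $\mu$ be dominant, and let $0\neq f\in M_{m\lambda,\mu}$. Scaling $X$ acts on $M_{m\lambda,\mu}$, so without changing $\nu(f)$ we may take $f$ homogeneous in $t$. Choose $\Phi$ as in Proposition~\ref{prop:lift}(2) and define the section $\phi(g)=\pi_-\Phi(N,g)$. Since $\mathbf z$ commutes with $N$,
\[
\phi(\mathbf z\,g(t))=\pi_-\bigl(\mathbf z\,\Phi(N,g(t))\bigr),\qquad\pi_+\Phi(N,g(t))=f(t).
\]
Give $z_j$ degree $j$. Only the highest weight component of $\Phi(N,g(t))$ contributes to the part of largest degree in $z$. Up to a nonzero scalar, this part is
\begin{equation}\label{eq:top}
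f(t)\prod_{j=1}^{n-1}\Bigl(\det(z_{n-j+a-a'})_{1\leq a,a'\leq j}\Bigr)^{\mu_j-\mu_{j+1}},
\end{equation}
where the determinants are the lower left minors of $\mathbf z$. The lowest term of the $j$-th determinant is $z_{n-j}^j$, because every other term involves a variable of larger index.

The group $\rho(s)=\operatorname{diag}(s,s^2,\dots,s^n)$ preserves $\Hess(N,h)$. It grades $R(N,\lambda)_m$ by $\deg t_q=1$ and $\deg z_j=j$. In the homogeneous component of $\phi$ containing \eqref{eq:top}, every other term has larger degree in $t$. This component therefore has value $(\nu(f),c(\mu))$. By Theorem~\ref{thm:cone},
\begin{equation}\label{eq:rays}
\text{every rational point of }\{1\}\times\Delta'\text{ has a positive multiple in }\Gamma_\lambda.
\end{equation}
In particular $\Delta'\subseteq\Delta_\lambda$.

Next we compare volumes. The map $c$ sends the root lattice onto a sublattice of $\ZZ^{n-1}$ of index $n\cdot(n-1)!=n!$. Theorem~\ref{thm:cone}, Proposition~\ref{prop:lift} and \eqref{eq:vol} give
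\[
\Vol\Delta'=\lim_m\frac{n!}{m^d}\sum_{\mu\text{ dominant}}\dim M_{m\lambda,\mu}
\geq\lim_m\frac{\dim H^0(\Hess(S,h),L_{m\lambda})}{m^d}=\Vol\Delta_\lambda.
\]
Nested convex bodies of the same positive volume coincide, so $\Delta'=\Delta_\lambda$.

By \eqref{eq:rays}, we can choose an element of $\Gamma_\lambda$ on each extremal ray of the cone over $\Delta_\lambda$. The semigroup algebra of all lattice points of this cone is a finite module over the algebra generated by the chosen elements. So is its submodule $\CC[\Gamma_\lambda]$, and hence $\Gamma_\lambda$ is finitely generated.

Finally, if $M_{\lambda,\mu}\neq0$, then $\lambda-\mu=\sum k_j\alpha_j$ with all $k_j\geq0$, where the $\alpha_j$ are the simple roots. Conversely, for such $\mu$ the function $\lambda(g_-)\prod X_{j+1,j}^{k_j}$ lies in $M_{\lambda,\mu}$. Applying this to all multiples of $\lambda$ gives the last claim.
\end{proof}

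\begin{theorem}\label{thm:degeneration}
Let $h$ be indecomposable and let $\lambda$ be strictly dominant. For every regular $X$, the variety $\Hess(X,h)$ has a toric degeneration to $\Proj\CC[\Gamma_\lambda]$. The normalization of the limit is the toric variety of $\Delta_\lambda$. For an arbitrary Hessenberg function $h$, the variety $\Hess(N,h)$ has a toric degeneration.
\end{theorem}

\begin{proof}
By \cite[Theorem~1]{An}, a projective variety with a finitely generated value semigroup of full rank degenerates to $\Proj$ of its semigroup algebra. This settles the case $X=N$.

In general, conjugate $X$ so that $X-N$ is upper triangular. The regular matrices $X_s=s\rho(s)^{-1}X\rho(s)$ tend to $N$ as $s\to0$, and $\Hess(X_s,h)=\rho(s)^{-1}\Hess(X,h)$ for $s\neq0$. By Proposition~\ref{prop:lift}(1), in large degrees $R(N,\lambda)$ is the associated graded ring of $R(X,\lambda)$ for the filtration by $\rho$-weights.

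Pass to a Veronese subring, and assign to each element the value of $\nu$ on its initial form. In each degree the $\rho$-weight is an affine function of this value, with a fixed linear part. Ordering values first by that weight therefore gives a valuation. Its semigroup is the corresponding Veronese subsemigroup of $\Gamma_\lambda$, so \cite{An} applies again and gives the same limit.

If $h$ is decomposable, $\Hess(N,h)$ is a product of indecomposable regular nilpotent Hessenberg varieties \cite[Theorem~4.5]{Dr}. Factors with $n\leq2$ are points or lines. We take the product over $\A^1$ of the degenerations of the factors.
\end{proof}

We close with two examples. Put $l_i=\lambda_i-\lambda_{i+1}$ and $\lambda-\mu=\sum k_i\alpha_i$.

\begin{example}
For the Peterson variety $P$ is empty, so $\Delta_\lambda$ is the image under $c$ of the dominant part of the permutohedron. When $n=3$, its vertices $(c_1,c_2)$ are
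\[
(0,0),\qquad(l_1+2l_2,0),\qquad(2l_2,l_1),\qquad(0,l_1+l_2/2).
\]
The area is $\frac12l_1^2+2l_1l_2+\frac12l_2^2$, in agreement with \cite[\S6]{ADGH}. The polygons in \cite[\S7]{ADGH} use the opposite order of $z_1$ and $z_2$.
\end{example}

\begin{example}
For $h=(2,4,4,4)$ there is one box and there are no gaps. The toric divisors of Section~\ref{sec:laurent} give the inequalities
\[
\mu_1\geq\dots\geq\mu_4,\qquad k_1\geq0,\qquad0\leq b\leq\min\{k_2,\ k_3,\ l_3,\ l_2+k_1,\ l_1+2l_2\}
\]
for $\Delta_\lambda$. The last three bounds come from $w=1243$, $1324$ and $2314$, respectively.
\end{example}

\end{document}
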